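\documentclass{amsart}

\def\Q{\mathbb{Q}}\def\R{\mathbb{R}}\def\C{\mathbb{C}}
\newcommand\e{\mathrm{e}}
\newcommand\im{\mathrm{i}}
\newcommand\Oh{\mathrm{O}}
\newcommand\oh{\mathrm{o}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Dominant Terms and Non-Holonomic Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Flajolet, Gerhold, and Salvy used Lindel\"of integrals to show that sequences such as
$\e^{cn^\theta}$, $1/(n!+1)$, $\Gamma(n\sqrt2)$, and $1/\zeta(n+2)$ satisfy no linear
recurrence with polynomial coefficients. We give a short elementary proof of their
theorem in full. The sequence is substituted into a would-be recurrence, and the
leading term of the result is seen not to vanish. The same proof disposes of
$\cos\sqrt n$ and $\cosh\sqrt n$, which their article left open.
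\end{abstract}

\maketitle

\section*{\bf Introduction}

A sequence $(f(n))$ is \emph{holonomic}, or \emph{$P$-recursive}, when $Lf(n)=0$ for all
large integers~$n$, for some operator of the form
\begin{equation}\label{op}
Lf(x):=\sum_{k=0}^d p_k(x)f(x+k),\qquad p_k\in\C[x],\qquad p_0\not\equiv0,\quad p_d\not\equiv0.
\end{equation}
The conditions on $p_0$ and $p_d$ cost nothing, since vanishing end coefficients can be
dropped and the index shifted. Initial values play no role either.
\emph{Throughout, $L$ is an arbitrary operator~\eqref{op}, and $D$ is the largest degree of
its coefficients.}

We give a new proof of the following result of Flajolet, Gerhold, and
Salvy~\cite[Theorem~1]{FGS}.

\begin{theorem}\label{main}
$(i)$~For real $c$ and $\theta$, the sequence $\e^{cn^\theta}$ is holonomic only when $c=0$
or $\theta\in\{0,1\}$.

$(ii)$~None of the following sequences is holonomic:
\[
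\frac1{2^n\pm1},\quad \frac1{n!+1},\quad \Gamma(n\sqrt2),\quad
\frac{\Gamma(n\sqrt2)}{\Gamma(n\sqrt3)},\quad \Gamma(n\im),\quad \frac1{\zeta(n+2)}.
\]
\end{theorem}

The proof in~\cite{FGS} expands generating functions at infinity by means of residues,
Hankel contours, and saddle points, then appeals to the structure theorem for linear
differential equations. It also draws on the roots of $\Gamma(s)=-1$ and on the non-trivial
zeros of~$\zeta$. Parts of the theorem are accessible in other ways. The method of Bell,
Gerhold, Klazar, and Luca~\cite{BGKL} covers $\e^{cn^\theta}$ for $\theta<1$ through Carlson's
theorem, and $1/(2^n\pm1)$ through Khovanski\u{\i}'s theorem on real zeros. For
$1/(2^n\pm1)$ there is also an elementary argument of Chyzak (see~\cite{FGS}
and~\cite[Proposition~1.2.2]{Ge}). The theorem of van der Put and Singer~\cite{vdPS} on
reciprocals of holonomic sequences, which rests on difference Galois theory, applies to
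$1/(2^n\pm1)$ and $1/(n!+1)$.

We use none of these results. We look at $Lf(n)$ itself and show that its leading part
cannot cancel. Beyond elementary facts on power series, only two textbook formulas are
needed. The first is a consequence of Stirling's formula~\cite[(5.11.12)]{DLMF}: for fixed
$a\in\C$ and $\delta>0$,
\begin{equation}\label{stirling}
\frac{\Gamma(z+a)}{\Gamma(z)}\sim z^a,\qquad z\to\infty,\quad |\arg z|\le\pi-\delta.
\end{equation}
The second is $1/\zeta(s)=\sum_{j\ge1}\mu(j)j^{-s}$ for $s>1$, with $\mu$ the M\"obius function.

\smallskip\noindent
{\bf Plan of the paper.} The proof consists of three independent lemmas. Each adapts an
earlier idea, which we indicate here.
\begin{itemize}
\item[---] \emph{Irregular ratios.} Section~\ref{ratio-sec} treats the three Gamma sequences,
and $\e^{cn^\theta}$ for $\theta>1$, from the first-order behaviour of $f(n+1)/f(n)$ alone.
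The comparison of exponents is the classical Newton polygon argument associated with Perron
and Kreuser (see, e.g.,~\cite{BJM}), and the remark on superpolynomial ratios is
Condition~(A3) of~\cite{BGKL}.
\item[---] \emph{Infinitely many scales.} Section~\ref{scale-sec} treats all the reciprocals
in~$(ii)$ at once, by expanding them in series and isolating the first term that survives~$L$.
This extends the argument given for $\zeta(2n+1)$ in~\cite[\S6]{BGKL}.
\item[---] \emph{Stretched exponentials.} Section~\ref{exp-sec} treats $\e^{cn^\theta}$ for
$\theta<1$. The idea of passing to a real variable and inspecting the origin comes from
Klazar~\cite{Kl} and~\cite[Condition~(A1)]{BGKL}. In place of Carlson's theorem we use a
Taylor series in two variables, which generalizes the use of meromorphy at infinity
in~\cite[Condition~(B3)]{BGKL}.
\end{itemize}
Section~\ref{entire-sec} is not needed for Theorem~\ref{main}. It deduces from the third
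lemma that $\cos\sqrt n$ and $\cosh\sqrt n$ are non-holonomic, a question raised at the end
of~\cite{FGS}.

\section{\bf Sequences with Irregular Ratios}\label{ratio-sec}

The terms of $Lf(n)$ can cancel only if consecutive values of~$f$ are in a ratio that
polynomials can compensate for.

\begin{lemma}\label{ratio-lem}
Let $f(n)\ne0$ for large~$n$, and put $\rho(n):=f(n+1)/f(n)$. Then $f$ is non-holonomic in
each of the following cases:
\begin{itemize}
\item[$(a)$] $|\rho(n)|$ or $1/|\rho(n)|$ grows faster than every power of~$n$;
\item[$(b)$] $\rho(n)\sim Cn^\alpha$, with $C\ne0$ and $\alpha\in\C\setminus\Q$.
\end{itemize}
\end{lemma}

\begin{proof}
$(a)$~We have $Lf(n)\sim p_d(n)f(n+d)$ or $Lf(n)\sim p_0(n)f(n)$, respectively. Thus
$Lf(n)\neq0$ for large~$n$.

$(b)$~Write $\alpha=\sigma+\im\tau$. For each non-zero $p_k$, with leading term $a_kx^{d_k}$,
\[
p_k(n)\frac{f(n+k)}{f(n)}\sim a_kC^k\,n^{d_k+k\sigma}\,(n^{\im\tau})^k .
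\]
Let $M$ be the largest of the exponents $d_k+k\sigma$, and $K$ the set of indices where it
is attained. Then
\[
\frac{Lf(n)}{n^Mf(n)}=Q(n^{\im\tau})+\oh(1),\qquad Q(w):=\sum_{k\in K}a_kC^kw^k\not\equiv0.
\]
If $\tau=0$, then $\sigma$ is irrational and the exponents are distinct, so $Q$ is a monomial
and $Q(1)\ne0$. If $\tau\ne0$, pick a real~$t$ with $Q(\e^{\im\tau t})\ne0$; along the integers
$n=\lfloor\exp(t+2\pi m/|\tau|)\rfloor$, $m=1,2,\dots$, we have $n^{\im\tau}\to\e^{\im\tau t}$.
In both cases, $Lf(n)\ne0$ for infinitely many~$n$.
\end{proof}

\begin{proposition}\label{ratio-prop}
The sequences $\Gamma(n\sqrt2)$, $\Gamma(n\sqrt2)/\Gamma(n\sqrt3)$, and $\Gamma(n\im)$ are
non-holonomic, and so is $\e^{cn^\theta}$ for real $c\ne0$ and $\theta>1$.
\end{proposition}

\begin{proof}
By~\eqref{stirling}, the first three sequences fall under~$(b)$, with $\alpha=\sqrt2$,
$\sqrt2-\sqrt3$, and~$\im$, respectively. The last one falls under~$(a)$, because
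$(n+1)^\theta-n^\theta\ge n^{\theta-1}$.
\end{proof}

\section{\bf Sequences with Infinitely Many Scales}\label{scale-sec}

We next consider series in which each term is exponentially smaller than its predecessor.
An operator that annihilates such a series would have to annihilate every one of its terms.

\begin{lemma}\label{scale-lem}
Let $u_j(n)=j^{-n}$ for all $j\ge1$, or else $u_j(n)=(n!)^{-j}$ for all $j\ge1$. If $(a_j)$
is bounded and has infinitely many non-zero terms, then
\[
f(n):=\sum_{j\ge1}a_ju_j(n),\qquad n\ge2,
\]
is non-holonomic.
\end{lemma}

\begin{proof}
We have $Lu_j(n)=R_j(n)u_j(n)$, where $R_j$ is the rational function
\[
\sum_{k=0}^d\frac{p_k(x)}{j^k}\qquad\text{or}\qquad
\sum_{k=0}^d\frac{p_k(x)}{\bigl((x+1)\cdots(x+k)\bigr)^j},
\]
respectively. Note that $R_j(n)=\Oh(n^D)$, uniformly in~$j$. At a fixed integer $n\ge1$ with
$p_0(n)\ne0$, we have $R_j(n)\to p_0(n)$ as $j\to\infty$, so $R_j\not\equiv0$ for all large~$j$.
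Hence there is a least~$m$ such that $a_mR_m\not\equiv0$, and
\[
\frac{Lf(n)}{u_m(n)}=a_mR_m(n)+\Oh\Bigl(n^D\sum_{j>m}\frac{u_j(n)}{u_m(n)}\Bigr).
\]
The last sum is $\sum_{j>m}(m/j)^n=\Oh\bigl((\frac m{m+1})^n\bigr)$ in the first case and
$1/(n!-1)$ in the second. An exponentially small error cannot cancel a non-zero rational
function, so $Lf(n)\ne0$ for large~$n$.
\end{proof}

\begin{proposition}\label{scale-prop}
The sequences $1/(2^n\pm1)$, $1/(n!+1)$, and $1/\zeta(n+2)$ are non-holonomic.
\end{proposition}

\begin{proof}
Lemma~\ref{scale-lem} applies to each of the expansions
\[
\frac1{2^n\pm1}=\sum_{\ell\ge1}\frac{(\mp1)^{\ell-1}}{(2^\ell)^n},\qquad
\frac1{n!+1}=\sum_{j\ge1}\frac{(-1)^{j-1}}{(n!)^j},\qquad
\frac1{\zeta(n+2)}=\sum_{j\ge1}\frac{\mu(j)j^{-2}}{j^n}.\qedhere
\]
\end{proof}

\section{\bf Stretched Exponentials}\label{exp-sec}

\subsection{The leading term}
For $\phi(x)=\e^{cx^\theta}$ with $\theta<1$, the quotient $L\phi/\phi$ turns out to be a
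\emph{convergent} series in powers of~$x$. It therefore has a leading term unless it vanishes
identically, and the behaviour of~$\phi$ at the origin excludes the latter.

\begin{lemma}\label{exp-lem}
Let $\phi(x)=\e^{cx^\theta}$ for $x>0$, where $c\in\C\setminus\{0\}$ and $\theta<1$ is real and
non-zero. Then there are $b\ne0$ and $\kappa\in\R$ such that
\[
L\phi(x)\sim b\,x^\kappa\phi(x),\qquad x\to+\infty.
\]
\end{lemma}

\begin{proof}
The functions $h_k(u):=((1+ku)^\theta-1)/u$ are analytic at $u=0$, and
$(x+k)^\theta-x^\theta=x^{\theta-1}h_k(1/x)$. Consequently
\[
\frac{L\phi(x)}{x^D\phi(x)}=H(x^{-1},x^{\theta-1}),\qquad\text{where}\quad
H(u,v):=\sum_{k=0}^du^Dp_k(1/u)\,\e^{cv\,h_k(u)}
\]
is analytic at $(0,0)$. Both arguments of~$H$ tend to~$0$ as $x\to+\infty$, and its Taylor
monomial $u^rv^s$ becomes $x^{-(r+s(1-\theta))}$. Only finitely many of the numbers
$r+s(1-\theta)$ lie below any given bound. Collecting equal powers, we obtain
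\[
\frac{L\phi(x)}{x^D\phi(x)}=\sum_{j\ge0}b_jx^{-\lambda_j},\qquad 0=\lambda_0<\lambda_1<\cdots,
\]
with absolute convergence for all $x$ at least some~$x_0$. If $b_m$ is the first non-zero
coefficient, the series equals $b_mx^{-\lambda_m}+\Oh(x^{-\lambda_{m+1}})$, and we are done.

Suppose instead that every $b_j$ is zero. Then $L\phi$ vanishes for $x\ge x_0$, hence, being
analytic, for all $x>0$. So for small $x>0$ the function~$\phi$ coincides with
\[
g(x):=-\frac1{p_0(x)}\sum_{k=1}^dp_k(x)\,\e^{c(x+k)^\theta},
\]
which is meromorphic at~$0$. In particular $g\not\equiv0$, and $xg'(x)/g(x)$ is analytic
at~$0$. But for small $x>0$ this quotient equals $c\theta x^\theta$, which is unbounded if
$\theta<0$ and has an unbounded derivative if $0<\theta<1$. This is a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{main}}
Part~$(ii)$ is contained in Propositions~\ref{ratio-prop} and~\ref{scale-prop}. For
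Part~$(i)$, let $c\ne0$ and $\theta\notin\{0,1\}$. Proposition~\ref{ratio-prop} covers
$\theta>1$, and for $\theta<1$, Lemma~\ref{exp-lem} shows that $L\phi(n)\ne0$ for large~$n$.
(In the excluded cases the sequence is geometric, hence holonomic.)\qed

\section{\bf Two Sequences with Entire Liftings}\label{entire-sec}

The functions $\cos\sqrt s$ and $\cosh\sqrt s$ are entire, so they offer no singularity to work
with. Each is, however, a sum of two functions to which Lemma~\ref{exp-lem} applies.

\begin{corollary}
The sequences $\cosh\sqrt n$ and $\cos\sqrt n$ are non-holonomic.
\end{corollary}

\begin{proof}
Let $c=1$ or $c=\im$, and put $\phi_\pm(x):=\e^{\pm c\sqrt x}$. If $L\phi_+(n)=-L\phi_-(n)$ for
all large~$n$, then Lemma~\ref{exp-lem}, applied to both sides, gives
\[
\e^{2c\sqrt n}\sim b\,n^\kappa
\]
for some $b\ne0$ and $\kappa\in\R$. For $c=1$, the left side grows too fast. For $c=\im$,
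taking moduli shows that $\kappa=0$, so $\e^{2\im m}\to b$ as the integer~$m$ tends to
infinity. Quotients of consecutive terms then give $\e^{2\im}=1$, which is false.
\end{proof}

\section{\bf Conclusion}

Theorem~\ref{main} can be read off from the recurrence alone, and the three lemmas reach
somewhat further than the theorem. Lemma~\ref{ratio-lem} applies to any sequence whose ratio
behaves as stated, with or without a closed form. Lemma~\ref{scale-lem} covers every ordinary
Dirichlet series with bounded coefficients that is not a finite sum, and Lemma~\ref{exp-lem}
allows complex~$c$. On the other hand, our argument says nothing about the asymptotic
expansions of the generating functions. These are of interest in their own right, and for
them we refer to~\cite{FGS}.

\end{document}
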